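# The exact trade-off between the two halves of a trigonometric null series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozma and Olevskiĭ constructed a null series whose anti-analytic part is square summable, and later found the maximal smoothness of that part. We determine how small the two parts can be simultaneously. For regular $w$ and $\rho$, a null series with $c_n=O(w(n))$ and $c_{-n}=O(w(n)e^{-\rho(n)})$ as $n\to+\infty$ exists if and only if
$$\sum_n \frac{w(n)^2}{\big(1+w(1)^2+\dots+w(n)^2\big)\,\rho(n)}=\infty .$$
In particular, the anti-analytic part can be square summable while the analytic part obeys any Ivashev-Musatov bound.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $e(t)=e^{2\pi it}$. A *null series* is a series $\sum_{n\in\mathbb Z}c_ne(nt)$, with not all $c_n$ zero, whose symmetric partial sums tend to $0$ almost everywhere. Menshov found the first one in 1916. Its coefficients cannot belong to $\ell^2(\mathbb Z)$.

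### Known results

Call a bounded sequence $w(n)>0$, $n\ge1$, *regular* if for some $\Lambda\ge1$
$$\Lambda^{-1}w(n)\le w(m)\le \Lambda w(n)\qquad(n\le m\le 2n).$$

* **Symmetric bounds.** If $w$ is regular and $\sum w(n)^2=\infty$, there is a null series with $c_n=O(w(|n|))$. This is the theorem of Ivashev-Musatov [IM] in the form due to Körner [Kö]. The series comes from a singular measure, so neither half is square summable.
* **A square summable half.** Kozma and Olevskiĭ [KO1] constructed a null series with $\sum_{n<0}|c_n|^2<\infty$. For $n\to+\infty$ they obtain $c_n=o(1)$.
* **The maximal smoothness of one half.** In [KO2] they proved that a null series with $c_{-n}=O(e^{-\omega(\log n)})$ exists if $\omega(t)/t$ is concave and $\sum1/\omega(k)=\infty$. None exists if $\omega(t)/t$ increases and $\sum 1/\omega(k)<\infty$. These theorems prescribe no rate for the analytic coefficients.

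Later work [KO3, LP, BLM] studies which sets support distributions with one-sided Fourier decay. To my knowledge, it was not known whether the first two results can hold for the same series, or how the threshold in the third depends on the size of the analytic part. We answer both questions.

### New results

Throughout, $w$ is regular and
$$W(n)=1+\sum_{k=1}^n w(k)^2,\qquad H(n)=\log W(n)\qquad(n\ge0).$$
The sequence $\rho(n)\ge1$ is nondecreasing. For the construction we also assume that, for some $\gamma\in(0,1)$ and some $C$,
$$\rho(m)\le C(m/n)^\gamma\rho(n)\qquad(m\ge n\ge1).\tag{1}$$

**Theorem 1.** *Under these assumptions the following are equivalent.*

**(a)** $\displaystyle\sum_{n\ge1}\frac{w(n)^2}{W(n)\rho(n)}=\infty$.

**(b)** *There is a null series with $c_n=O(w(n))$ and $c_{-n}=O(w(n)e^{-\rho(n)})$ as $n\to+\infty$.*

**(c)** *There are a null series and constants $A,\delta>0$ such that*
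$$\sum_{k=1}^n|c_k|^2=O(W(n)^A),\qquad \sum_{k\ge n}|c_{-k}|^2=O(e^{-\delta\rho(n)}).$$

**(d)** *There is a series with $c_0=1$, converging to zero everywhere outside a compact set of measure zero, such that for all $n\ge1$*
$$|c_n|\le w(n),\qquad |c_{-n}|\le \frac{w(n)}{W(n)}\,e^{-\rho(n)}.$$

*The implications* (b)$\Rightarrow$(a) *and* (c)$\Rightarrow$(a) *do not require* (1).

The case $w\equiv1$, $\rho(n)=1+\omega(\log n)$ recovers both theorems of [KO2] quoted above. The case $\rho\equiv1$ gives the following optimal form of the theorem of [KO1].

**Corollary 2.** *If $\sum w(n)^2=\infty$, there is a null series with*
$$|c_n|\le w(|n|)\quad(n\ne0),\qquad \sum_{n<0}|c_n|^2<\infty .$$
*Consequently there is a power series with coefficients $O(w(n))$ that converges a.e. on the circle to a function in $L^2\setminus H^2$.*

For example, $c_n=O((n\log n)^{-1/2})$ is possible. Any positive order of smoothness of the anti-analytic part, however, forces the analytic part to be much larger.

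**Corollary 3.** *The following are equivalent.*

1. *Some null series with $c_n=O(w(n))$, $n\to+\infty$, has a $C^\infty$ anti-analytic part.*
2. *Some null series with $c_n=O(w(n))$, $n\to+\infty$, satisfies $\sum_{n\ge1} n^s|c_{-n}|^2<\infty$ for some $s>0$.*
3. $\displaystyle\sum_{n\ge2}\frac{\log W(n)}{n\log^2n}=\infty$.

For further examples let $L_1=\log n$ and $L_{j+1}=\log L_j$, for large $n$, and let $\beta\ge0$. In each row of the table, a null series as in (b) exists exactly when $\beta\le1$.

| $w(n)$ | $\rho(n)$ |
|---|---|
| $n^{-\alpha}$, $\ 0\le\alpha<1/2$ | $L_1L_2^\beta$ |
| $n^{-1/2}\exp(L_1^\theta)$, $\ 0<\theta<1$ | $L_1^\theta L_2^\beta$ |
| $n^{-1/2}$ | $L_2L_3^\beta$ |
| $(nL_1)^{-1/2}$ | $L_3L_4^\beta$ |

The first row has the Kozma–Olevskiĭ threshold. The other rows show how the threshold moves as the analytic part approaches $\ell^2$.

### Tools and credits

Besides standard facts about Hardy spaces and the theorems of Carleson and Privalov, we use two results.

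**Localization** [KS, p. 54]. If $S$ is a distribution on $\mathbb T$ and $\widehat S(n)\to0$, then its Fourier series converges to zero at every point outside its support.

**Partial colouring** (Lovett–Meka [LM, Theorem 4], refining Spencer [S]). Let $(v_j)$ be a countable family in $\mathbb R^m$, and let $t_j\ge0$ satisfy $\sum_j e^{-t_j^2/16}\le m/16$. Then there is $x\in[-1,1]^m$, with at least $m/4$ coordinates equal to $1$, such that $|\langle x,v_j\rangle|\le t_j\|v_j\|_2$ for all $j$.

In [LM] the family is finite, and at least $m/2$ coordinates satisfy $|x_i|\ge1-\delta$, for any small $\delta>0$. The version above follows by compactness, after replacing $x$ by $-x$ if necessary.

Several ideas are borrowed. From [KO2] I take the use of an exponential that is tiny on a small set and moderately large elsewhere. Assigning different arcs to different frequency ranges follows the Ivashev-Musatov and Körner constructions. Applying partial colouring to Taylor coefficients follows [BBMST]. The uniqueness proof uses truncations in the manner of Beurling, together with Privalov's domains and Calderón's barrier.

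We write $X\lesssim Y$ for $X\le CY$. Constants may depend on the fixed data, but not on the running parameters.

## 2. Elementary facts about the weights

Regularity gives $W(2n)-W(n)\le\Lambda^2nw(n)^2\le2\Lambda^4W(n)$. Hence there is an integer $D\ge1$ such that, for $m,n\ge1$,
$$w(m)\lesssim w(n)\max\Big(\frac mn,\frac nm\Big)^D,\qquad\text{and}\qquad W(m)\lesssim \Big(\frac mn\Big)^DW(n)\ \text{ if } m\ge n.\tag{2}$$
Since $w$ is bounded, $\Delta H(n):=H(n)-H(n-1)\asymp w(n)^2/W(n)$. Thus (a) says that $\sum\Delta H(n)/\rho(n)=\infty$. In particular, (a) implies $H\to\infty$.

**Lemma 4.**

1. *Suppose $\rho\to\infty$, and let $n_k=\#\{n\ge1:\rho(n)\le2^k\}$. Then* (a) *holds if and only if $\sum_{k\ge0}2^{-k}H(n_k)=\infty$.*
2. *If* (a) *fails and $H\to\infty$, then $H=o(\rho)$.*
3. *If $\rho$ satisfies* (a) *and* (1), *so does $\rho+H$.*
4. *If* (a) *holds and $\rho\ge H$, there are powers of two $N_1<N_2<\cdots$, with $N_1$ as large as we wish, such that*
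$$H(N_{j+1})\ge4H(N_j),\qquad \rho(N_j)\le H(N_j)^2,\qquad\sum_j\frac{H(N_j)}{\rho(N_j)}=\infty.$$

*Proof.* 1. We have
$$\sum_k2^{-k}H(n_k)=\sum_n\Delta H(n)\sum_{k:\,2^k\ge\rho(n)}2^{-k}\asymp\sum_n\frac{\Delta H(n)}{\rho(n)}.$$

2. For $n>m$ we have $(H(n)-H(m))/\rho(n)\le\sum_{l>m}\Delta H(l)/\rho(l)$. Let $n\to\infty$, and then $m\to\infty$.

3. If (a) failed for $\rho+H$, part 2 would give $H=o(\rho+H)$. Then $\rho+H\sim\rho$, a contradiction. Condition (1) for $\rho+H$ follows from $H(m)\le H(n)+C+D\log(m/n)$ for $m\ge n$.

4. For large $k$ let $m_k$ be the largest power of two not exceeding $n_k$. By (2), $H(m_k)\ge H(n_k)-C$, so $\sum2^{-k}H(m_k)=\infty$. The sum still diverges when restricted to
$$\mathcal K=\{k:H(m_k)\ge2^{k/2}\}.$$
Take any large $k_1\in\mathcal K$, and let $k_{j+1}$ be the least $k\in\mathcal K$ with $H(m_k)\ge4H(m_{k_j})$. The terms with $k\in\mathcal K\cap[k_j,k_{j+1})$ add up to at most $8\cdot2^{-k_j}H(m_{k_j})$. Since $\rho(m_k)\le2^k$, the numbers $N_j=m_{k_j}$ have the required properties. ∎

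## 3. Uniqueness

The following theorem needs no regularity assumptions.

**Theorem 5.** *Let $\sum c_ne(nt)$ converge to zero a.e. Suppose there are positive integers $N_1\le N_2\le\cdots$ and $\delta>0$ such that*
$$\sum_{n>N_k}|c_{-n}|^2=O(e^{-\delta2^k}),\qquad \sum_k2^{-k}\log\Big(1+\sum_{n\ge0}|c_n|^2e^{-2n/N_k}\Big)<\infty.$$
*Then all $c_n$ vanish.*

*Proof.* In this proof $\zeta$ runs over the unit circle, with normalized measure. The coefficients are bounded by the Cantor–Lebesgue theorem. Put
$$F(z)=\sum_{n\ge0}c_nz^n,\qquad g(\zeta)=\sum_{n\ge1}c_{-n}\zeta^{-n}\in L^2.$$
By the theorems of Carleson and Abel, $F$ has nontangential limit $-g$ a.e. Define
$$F_k(z)=\sum_{n\ge-N_k}c_nz^n,\qquad \Phi_k(z)=z^{N_k}F_k(z)=z^{N_k}F(z)+P_k(z).$$
Here $P_k$ is a polynomial with $\|P_k\|_2\le\|g\|_2$, and $\Phi_k$ is analytic in the disc $\mathbb D$. With $\lambda_k=\delta2^k/6$, the boundary function of $F_k$ has $L^2$ norm
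$$\tau_k=\Big(\sum_{n>N_k}|c_{-n}|^2\Big)^{1/2}\lesssim e^{-3\lambda_k}.$$
If $(N_k)$ is bounded, then $\tau_k=0$ for large $k$, and Privalov's uniqueness theorem gives $\Phi_k=0$. So assume $N_k\to\infty$.

Set
$$r_k=e^{-1/N_k},\qquad u_k(\zeta)=\log|F_k(r_k\zeta)|,\qquad h_k=k+\log^+\|F_k(r_k\,\cdot)\|_2 .$$
Note that $\|(F_k-F)(r_k\,\cdot)\|_2\le e\|g\|_2$. The hypothesis and the inequality $x^+\le e^x$ therefore give
$$\sum_k\frac{h_k}{\lambda_k}<\infty,\qquad\int(u_k-h_k)^+\le e^{-k}.\tag{3}$$
We study the integrals $I_k=\int(u_k+\lambda_k)^+$.

**Step 1: $I_k=o(2^k)$.** Let $S(\zeta)=\{z:|z-\zeta|<2(1-|z|)\}$. By the nontangential maximal theorem, Chebyshev's inequality and the Borel–Cantelli lemma, for a.e. $\zeta$ and all large $k$ we have
$$\sup_{S(\zeta)}|P_k|\le k,\qquad |F_k(\zeta)|\le e^{-2\lambda_k}.$$
By Egorov's theorem there are a compact set $E$, of measure as close to $1$ as we wish, and an integer $k_0$ such that:

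* both inequalities hold for all $\zeta\in E$ and $k\ge k_0$;
* $F(z)\to-g(\zeta)$ as $z\to\zeta$ in $S(\zeta)$, uniformly in $\zeta\in E$;
* $|F|\le k_0$ on the open set $U=\bigcup_{\zeta\in E}S(\zeta)$.

For $k\ge k_0$ it follows that $|\Phi_k|\le2k$ on $U$, and that $\limsup|\Phi_k(z)|\le e^{-2\lambda_k}$ as $|z|\to1$ within $U$.

Let $v$ be the Poisson integral of the indicator of the complement of $E$. If $z\in\mathbb D\setminus U$, the arc $\{\zeta:|\zeta-z|<2(1-|z|)\}$ misses $E$. Hence $v(z)\ge\kappa$, where $\kappa>0$ is an absolute constant. The maximum principle for the subharmonic function $\log|\Phi_k|-2\lambda_kv/\kappa$ gives
$$\log|\Phi_k|\le\log(2k)-2\lambda_k+2\lambda_kv/\kappa\qquad\text{on }U.$$
For a.e. $\zeta\in E$ we have $v(r_k\zeta)\to0$, and so $u_k(\zeta)=1+\log|\Phi_k(r_k\zeta)|<-\lambda_k$ for large $k$. Since $|E|$ is arbitrarily close to $1$, we conclude that $|\{u_k>-\lambda_k\}|\to0$. By (3),
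$$I_k\le(h_k+\lambda_k)\,|\{u_k>-\lambda_k\}|+e^{-k}=o(2^k).$$

**Step 2: $I_k\to0$.** Circular means of subharmonic functions increase with the radius, and $|\Phi_k|\le|F_k|$. Hence
$$I_k=\int\log^+\big|e^{\lambda_k+1}\Phi_k(r_k\zeta)\big|\le\int\log^+\big|e^{\lambda_k+1}F_k(r_{k+1}\zeta)\big|.$$
The function $\log^+|\cdot|$ is $1$-Lipschitz, and $\|(F_{k+1}-F_k)(r_{k+1}\,\cdot)\|_2\le e\tau_k$. Therefore
$$I_k\le\int(u_{k+1}+\lambda_k+1)^++e^{\lambda_k+2}\tau_k.$$

For $\lambda\ge1$, $h\ge0$ and every $u$,
$$(u+\lambda+1)^+\le\frac{h+\lambda+1}{2\lambda}\,(u+2\lambda)^++(u-h)^+ .$$
This is clear for $u\le-2\lambda$ and for $u\ge h$, and it follows by convexity in between. Apply it with $\lambda=\lambda_k$ and $h=h_{k+1}$, and recall that $2\lambda_k=\lambda_{k+1}$. For large $k$ we obtain
$$I_k\le\tfrac12(1+\eta_k)I_{k+1}+Ce^{-k},\qquad\eta_k=\frac{h_{k+1}+1}{\lambda_k}.$$
By (3), $\prod(1+\eta_k)<\infty$. Iteration gives $I_k\lesssim2^{k-m}I_m+e^{-k}$ for $m>k$. Letting $m\to\infty$ and using Step 1, we get $I_k\lesssim e^{-k}$.

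**Step 3: conclusion.** We have
$$\log^+|F(r_k\zeta)|\le u_k^+(\zeta)+|(F_k-F)(r_k\zeta)|.$$
The first term tends to $0$ in $L^1$, and the second is bounded in $L^2$. So the functions $\log^+|F(r_k\,\cdot)|$ are uniformly integrable, and they converge in $L^1$ to $\log^+|g|$.

By subharmonicity, $\log|F|$ is at most the Poisson integral of $\log^+|g|$. By Jensen's inequality, $|F|^2$ is then at most the Poisson integral of $1+|g|^2$. Thus $F$ belongs to the Hardy space $H^2$. Its boundary function $-g$ has only negative frequencies, so $F=0$ and $g=0$. ∎

## 4. Two lemmas for the construction

The null series will be a limit of smooth functions with shrinking supports. Lemma 6 cancels a given function on part of an interval, using a correction whose negative frequencies are very small. Lemma 7 combines many such corrections without the logarithmic loss that random signs would cause.

### Gevrey norms

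Fix $\gamma$ as in (1). For a smooth function $f$ on $\mathbb R$ and $L>0$, put
$$\|f\|_{[L]}=\sum_{r\ge0}\frac{\|f^{(r)}\|_\infty}{L^r\,(r!)^{1/\gamma}}.$$
This norm is nonincreasing in $L$, and it is submultiplicative by Leibniz's rule. Also $\|f(\lambda\,\cdot+b)\|_{[\lambda L]}=\|f\|_{[L]}$ for $\lambda>0$. If finitely many $f_i$ are supported in non-overlapping intervals, then
$$\Big\|\sum f_i\Big\|_{[2L]}\le2\max_i\|f_i\|_{[L]}.\tag{4}$$

From now on $\zeta$ denotes a complex variable. If $f$ is supported in $[0,1]$, then $\widehat f(\zeta)=\int f(t)e(-\zeta t)\,dt$ is entire, and
$$|\widehat f(\zeta)|\lesssim\|f\|_{[L]}\,e^{-(|\zeta|/L)^\gamma}\qquad(|\operatorname{Im}\zeta|\le3).\tag{5}$$
To see this, integrate by parts $r=\lfloor(|\zeta|/L)^\gamma\rfloor$ times and use $r!\le r^r$. This gives the bound $e^{6\pi}(2\pi)^{-r}\|f\|_{[L]}$.

All fixed cutoff functions below take values in $[0,1]$ and belong to a Gevrey class of order in $(1,1/\gamma)$. Their norms $\|\cdot\|_{[L]}$ are therefore finite for every $L>0$.

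**Lemma 6.** *Fix an integer $p\ge1$. Let $R$ be a sufficiently large power of two, let $(\log R)^{-2}\le\varepsilon\le1$, and let $\|f\|_{[1]}\le1$. Then there are a smooth function $a$ supported in $[0,1]$ and a union $Z\subset[0,1]$ of dyadic intervals of length $R^{-2}$ such that:*

1. $\varepsilon/200\le|Z|\le1/2$, *and* $a=-f$ *on* $Z$;
2. $\|a\|_{[R^2]}\lesssim R$;
3. $\widehat a(\zeta)/\zeta^p$ *is entire;*
4. $|\widehat a(\zeta)|\lesssim R^{-1/\varepsilon}$ *in the half-strip* $\Pi=\{\operatorname{Re}\zeta\le3,\ |\operatorname{Im}\zeta|\le3\}$.

*The constants and the lower bound on $R$ depend only on $p$ and $\gamma$.*

*Proof.* Let
$$G(z)=\exp\Big(-2\log R\cdot\frac{z}{1+\varepsilon-z}\Big)=1+\sum_{m\ge1}G_mz^m .$$
For $|z|<1+\varepsilon$ the fraction has real part greater than $-1/2$. So $|G|\le R$ in that disc, and $|G_m|\le R$. If $|z-1|\le\varepsilon/5$, then
$$\Big|\frac{\varepsilon z}{1+\varepsilon-z}-1\Big|=\frac{(1+\varepsilon)|z-1|}{|1+\varepsilon-z|}\le\frac12,\qquad\text{and hence}\qquad|G(z)|\le R^{-1/\varepsilon}.$$

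Fix a cutoff $\chi$ supported in $[0,1]$ and equal to $1$ on $[\frac14,\frac34]$. Fix a cutoff $\psi_0$ supported in $[-\frac1{40},\frac1{40}]$ and equal to $1$ on $[0,\frac1{50}]$. Put
$$\Gamma(t)=G(e(Rt)),\qquad\psi(t)=\sum_{l\in\mathbb Z}\psi_0\Big(\frac{Rt-l}{\varepsilon}\Big),\qquad b=f\chi\,(\Gamma-1)-f\chi\psi\Gamma .$$
On the support of $\psi$ we have $|e(Rt)-1|\le\varepsilon/5$. Thus $|\psi\Gamma|\le R^{-1/\varepsilon}$ everywhere.

Let
$$Z=\bigcup_{R/4\le l<3R/4}\Big[\frac lR,\ \frac lR+\frac{\lfloor\varepsilon R/50\rfloor}{R^2}\Big].$$
For large $R$ its measure is as in property 1. On $Z$ we have $\chi=\psi=1$, so $b=-f$ there.

For large $R$, the function $\Gamma$ is analytic and bounded by $R$ in the strip $|\operatorname{Im}t|\le2R^{-2}$. Cauchy's estimates give $\|\Gamma\|_{[R^2]}\le2R$. Also $\|\psi\|_{[R^2]}\le\|\psi\|_{[R/\varepsilon]}=\|\psi_0\|_{[1]}$. Hence $\|b\|_{[R^2]}\lesssim R$.

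For $\zeta\in\Pi$, estimate (5) gives
$$|\widehat b(\zeta)|\lesssim R\sum_{m\ge1}|\widehat{f\chi}(\zeta-mR)|+R^{-1/\varepsilon}\lesssim R\sum_{m\ge1}e^{-(mR/2)^\gamma}+R^{-1/\varepsilon}\lesssim R^{-1/\varepsilon}.$$
The last step uses $R^{-1/\varepsilon}\ge e^{-(\log R)^3}$.

It remains to arrange property 3. By Cauchy's estimates for $\widehat b$ in the unit disc, the moments $\mu_r=\int t^rb(t)\,dt$ satisfy $|\mu_r|\lesssim R^{-1/\varepsilon}$ for $0\le r<p$. Fix functions $\theta_0,\dots,\theta_{p-1}$, each a polynomial multiple of $\chi(4t)$, with $\int t^r\theta_q(t)\,dt=\delta_{rq}$ for $0\le r,q<p$. They are supported in $[0,\frac14]$, so they vanish on $Z$. The function $a=b-\sum_r\mu_r\theta_r$ has all four properties. ∎

**Lemma 7.** *Let $\mathcal I$ be a nonempty subset of a block of $M$ consecutive integers, and let $\alpha_\nu$, $\nu\in\mathcal I$, be entire functions. Put*
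$$\alpha^*(\xi)=\max_{\nu\in\mathcal I}\ \max_{|\zeta-\xi|\le3}|\alpha_\nu(\zeta)|.$$
*There are $x_\nu\in[-1,1]$, at least a quarter of them equal to $1$, such that*
$$\Big|\sum_{\nu\in\mathcal I}x_\nu\, e(-\nu\xi)\,\alpha_\nu(\xi)\Big|\le C\sqrt M\,(1+|\xi|)\,\alpha^*(\xi)\qquad(\xi\in\mathbb R),$$
*where $C$ is an absolute constant.*

*Proof.* Shifting the indices does not change the modulus of the sum, so assume $\mathcal I\subset[0,M)$. Let $m=|\mathcal I|\le M$. For each $l\in\mathbb Z$ expand
$$e(-\nu\zeta)\alpha_\nu(\zeta)=\sum_{r\ge0}v_{l,r}(\nu)\,(M\zeta-l)^r .$$
Cauchy's estimates on the circle $|M\zeta-l|=2$ give
$$|v_{l,r}(\nu)|\le e^{4\pi}2^{-r}A_l,\qquad A_l=\max_\nu\max_{|\zeta-l/M|\le2}|\alpha_\nu(\zeta)|.$$

Apply partial colouring to the real and imaginary parts of the vectors $v_{l,r}\in\mathbb C^{\mathcal I}$, with thresholds
$$t_{l,r}=T\sqrt{M/m}\,\big(1+r+|l|/M\big).$$
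If $T\ge4$ is a large enough absolute constant, then
$$2\sum_{l,r}e^{-t_{l,r}^2/16}\le2e^{-T^2M/(16m)}\sum_{l,r}e^{-r-|l|/M}\le CMe^{-T^2M/(16m)}\le\frac m{16},$$
so the theorem applies. The resulting vector $x$ satisfies
$$\Big|\sum_\nu x_\nu v_{l,r}(\nu)\Big|\le C\sqrt M\,\big(1+r+|l|/M\big)\,2^{-r}A_l .$$
Given $\xi$, choose $l$ with $|M\xi-l|\le1$. Then $A_l\le\alpha^*(\xi)$ and $|l|/M\le1+|\xi|$. Summing over $r$ finishes the proof. ∎

## 5. The construction

Assume (1). With $D$ from (2), fix
$$p=D+1,\qquad B=3D+8p+12.$$
Functions on $\mathbb T$ are regarded as periodic functions on $\mathbb R$, and dyadic intervals are closed.

**Proposition 8.** *Let $N',N,R$ be powers of two, with $R$ larger than a constant depending only on $w,\rho,\gamma$. Suppose that*
$$W(N)\ge R^BW(N'),\qquad \varepsilon:=\frac{\log R}{2\rho(N)}\in\big[(\log R)^{-2},\,1\big].$$
*Let $E\subset\mathbb T$ be a nonempty union of dyadic intervals of length $1/N'$. Let $f$ be supported in $E$, with $\|f\|_{[N']}\le R$.*

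*Then there are a nonempty union $\widetilde E\subset E$ of dyadic intervals of length $1/N$ and a smooth function $d$ on $\mathbb T$ such that*
$$\operatorname{supp}(f+d)\subset\widetilde E,\qquad|\widetilde E|\le\Big(1-\frac{\varepsilon}{1600}\Big)|E|,\qquad\|f+d\|_{[N]}\le R^3,\tag{6}$$
$$\widehat d(0)=0,\qquad|\widehat d(n)|\le\frac{w(n)}R,\qquad|\widehat d(-n)|\le\frac{w(n)}Re^{-\rho(n)}\qquad(n\ge1).\tag{7}$$

*Proof.* **Scales.** By (2), $N/N'\gtrsim R^{B/D}\ge R^4$, so $N/R^3\ge8N'$. Let $Q$ range over the powers of two in $[8N',N/R^3]$, and put
$$V=\sum_QQ\,w(Q)^2 .$$
Since $\Lambda^2Qw(Q)^2\ge W(2Q)-W(Q)$, we have $\Lambda^2V\ge W(N/R^3)-W(8N')$. By (2), $W(N/R^3)\gtrsim R^{B-3D}W(N')$, while $W(8N')\lesssim W(N')$. Hence
$$V\gtrsim R^{B-3D}=R^{8p+12}.\tag{8}$$

**Cells.** Divide $[0,1]$ into intervals $J_Q$ of lengths $Qw(Q)^2/V$. A *$Q$-cell* is an interval $[\nu/Q,(\nu+1)/Q]$, $\nu\in\mathbb Z$, contained in $J_Q\cap E$. The $Q$-cells cover $J_Q\cap E$ except for a set of measure at most $2/Q$. Since
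$$\sum_Q\frac2Q\le\frac1{2N'}\le\frac{|E|}2,$$
all the cells together cover at least half of $E$.

For each $Q$-cell, the function $t\mapsto R^{-1}f((\nu+t)/Q)$ has $[1]$-norm at most $1$. Apply Lemma 6 to it, and multiply the result by $R$ to obtain a function $a_{Q,\nu}$.

For each $Q$ that has a cell, apply Lemma 7 with $\alpha_\nu(\zeta)=\widehat{a_{Q,\nu}}(\zeta)/\zeta^p$ and $M=\lfloor Q|J_Q|\rfloor$. This gives numbers $x_{Q,\nu}$. On $[0,1]$ define
$$d_Q(t)=\sum_\nu x_{Q,\nu}\,a_{Q,\nu}(Qt-\nu),\qquad d=\sum_Qd_Q,$$
and extend these functions periodically.

**Proof of (6).** Since $QR^2\le N/2$, estimate (4) gives $\|d\|_{[N]}\lesssim R^2$. So $\|f+d\|_{[N]}\le R^3$ for large $R$.

The function $f+d$ is supported in $E$. In each cell with $x_{Q,\nu}=1$ it vanishes on $(\nu+Z)/Q$, which is a union of dyadic intervals of length $1/N$. The total measure of these intervals lies between $\frac\varepsilon{200}\cdot\frac14\cdot\frac{|E|}2$ and $\frac{|E|}2$. Let $\widetilde E$ be the union of the remaining dyadic intervals of length $1/N$ in $E$. This proves (6).

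**Proof of (7).** Let $n\in\mathbb Z$ and $\xi=n/Q$. Then
$$\widehat{d_Q}(n)=Q^{-1}\xi^p\sum_\nu x_{Q,\nu}\,e(-\nu\xi)\,\alpha_\nu(\xi).$$
In particular $\widehat d(0)=0$. Now let $n\neq0$. Since $Q^{-1}\sqrt M\le w(Q)V^{-1/2}$, Lemma 7 gives
$$|\widehat{d_Q}(n)|\lesssim w(Q)V^{-1/2}\,|\xi|^p(1+|\xi|)\,\alpha^*(\xi).\tag{9}$$

Put $X=(|\xi|/R^2)^\gamma$. For $|\zeta|\ge1$ we have $|\alpha_\nu(\zeta)|\le|\widehat{a_{Q,\nu}}(\zeta)|$. In the unit disc we bound $\alpha_\nu$ by the maximum principle, noting that the unit circle lies in $\Pi$. Thus (5) and properties 2 and 4 of Lemma 6 give
$$\alpha^*(\xi)\lesssim R^2e^{-X}\quad(\xi\in\mathbb R),\qquad\alpha^*(\xi)\lesssim R^{1-1/\varepsilon}=Re^{-2\rho(N)}\quad(\xi<0).$$
For $\xi<0$ the geometric mean of these bounds gives $\alpha^*(\xi)\lesssim R^2e^{-\rho(N)-X/2}$.

We claim that $\rho(|n|)\le\rho(N)+X/4$. This is clear if $|n|\le N$. If $|n|>N$, then $Q\le N/R^3$ gives $X\ge R^\gamma(|n|/N)^\gamma$. By (1) and $\rho(N)\le(\log R)^3$, we have for large $R$
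$$\rho(|n|)\le C(|n|/N)^\gamma(\log R)^3\le X/4 ,$$
which proves the claim.

Put $\sigma(n)=1$ for $n>0$ and $\sigma(n)=e^{-\rho(|n|)}$ for $n<0$. We have shown that in both cases
$$\alpha^*(\xi)\lesssim R^2\sigma(n)\,e^{-X/4}.$$
Let $y=\min(|\xi|,1/|\xi|)$. Since $e^{-X/4}\lesssim\min\big(1,(R^2/|\xi|)^{2p+1}\big)$, we have
$$|\xi|^p(1+|\xi|)e^{-X/4}\lesssim R^{4p+2}y^p.$$
By (2), $w(Q)\lesssim w(|n|)y^{-D}$. Substituting in (9), and using (8) and $p=D+1$, we obtain
$$|\widehat{d_Q}(n)|\lesssim R^{4p+4}V^{-1/2}w(|n|)\sigma(n)\,y\lesssim R^{-2}w(|n|)\sigma(n)\min\Big(\frac{|n|}Q,\frac Q{|n|}\Big).$$
The sum of the last factor over all powers of two $Q$ is at most $4$. This proves (7) for large $R$. ∎

## 6. Proofs of the main results

### Proof of Theorem 1

**(a)$\Rightarrow$(d).** By Lemma 4(3) we may replace $\rho$ by $\rho+H$. It therefore suffices to assume $\rho\ge H$ and to obtain the bounds
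$$|c_n|\le w(n),\qquad|c_{-n}|\le w(n)e^{-\rho(n)}\qquad(n\ge1).\tag{10}$$

Take $N_1,N_2,\dots$ from Lemma 4(4), and put $N_0=1$. For $j\ge1$ let $R_j$ be the largest power of two not exceeding $W(N_j)^{1/(2B)}$, and let $\varepsilon_j=\log R_j/(2\rho(N_j))$. If $N_1$ is large enough, then every $R_j$ is large enough for Proposition 8, and the following hold.

* $W(N_j)\ge R_j^BW(N_{j-1})$, because $W(N_{j-1})\le W(N_j)^{1/4}$.
* $R_{j+1}\ge R_j^4/2\ge R_j^3$. In particular $\sum1/R_j\le1$.
* $(\log R_j)^{-2}\le\varepsilon_j\le1$. Indeed $\log R_j\le H(N_j)\le\rho(N_j)\le H(N_j)^2\lesssim(\log R_j)^2$.
* $\sum\varepsilon_j=\infty$, because $\varepsilon_j\asymp H(N_j)/\rho(N_j)$.

Start from $f_0=1$ and $E_0=\mathbb T$. Apply Proposition 8 successively with $(N',N,R)=(N_{j-1},N_j,R_j)$. This gives smooth functions $f_j=f_{j-1}+d_j$ supported in decreasing compact sets $E_j$. The induction continues because $\|f_j\|_{[N_j]}\le R_j^3\le R_{j+1}$. By (6),
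$$|E_j|\le\prod_{i\le j}\Big(1-\frac{\varepsilon_i}{1600}\Big)\longrightarrow0 .$$

By (7) and the boundedness of $w$, the coefficients $\widehat{f_j}(n)$ converge uniformly in $n$. Their limits $c_n$ satisfy $c_0=1$ and (10). Uniform convergence also gives $c_n\to0$ as $|n|\to\infty$, and shows that $f_j$ converges to the distribution $\sum c_ne(nt)$. This distribution is supported in the compact null set $\bigcap E_j$. By localization, the series converges to zero everywhere outside that set.

**(d)$\Rightarrow$(b) and (d)$\Rightarrow$(c).** The first implication is immediate. The second follows from the monotonicity of $\rho$ and from
$$\sum_{k\ge1}\frac{w(k)^2}{W(k)^2}\le\sum_{k\ge1}\Big(\frac1{W(k-1)}-\frac1{W(k)}\Big)\le1.\tag{11}$$

**(c)$\Rightarrow$(a) and (b)$\Rightarrow$(a).** Suppose that (b) or (c) holds and that (a) fails. Then $W$ is unbounded, since a null series cannot have square summable coefficients. By Lemma 4(2), $H=o(\rho)$, and so $\rho\to\infty$.

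In case (b) we have $e^{-\rho(n)}\le W(n)^{-1}e^{-\rho(n)/2}$ for large $n$, so (11) shows that (c) holds too. We may therefore assume (c).

Let $N_k=\max(n_k,1)$, with $n_k$ as in Lemma 4(1). Then $\rho(N_k+1)>2^k$, so
$$\sum_{n>N_k}|c_{-n}|^2\lesssim e^{-\delta2^k}.$$
By (2),
$$\sum_{n\ge1}|c_n|^2e^{-2n/N_k}\lesssim\sum_{l\ge1}e^{-2(l-1)}W(lN_k)^A\lesssim W(N_k)^A .$$
Lemma 4(1) gives $\sum2^{-k}H(N_k)<\infty$. Theorem 5 now shows that all $c_n$ vanish, a contradiction. Condition (1) was not used in this part. ∎

### Proof of Corollary 2

For $\rho\equiv1$, condition (a) says that $H\to\infty$, that is, $\sum w(n)^2=\infty$. The first assertion follows from (d) and (11).

By Carleson's theorem, the analytic part of this series converges a.e. to the $L^2$ function $-\sum_{n<0}c_ne(nt)$. This function is nonzero by the theorems of Abel and Privalov, since $c_0=1$. It has only negative frequencies, so it is not in $H^2$. ∎

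### Proof of Corollary 3

Let $\rho_0(n)=1+\log n$. Since
$$\frac1{\rho_0(n)}\asymp\sum_{m\ge n}\frac1{m\,\rho_0(m)^2},$$
changing the order of summation shows that statement 3 is condition (a) for $\rho_0$.

Statement 1 clearly implies statement 2. Statement 2 gives (c) for $\rho_0$, and hence statement 3.

Finally, assume statement 3. Choose a nondecreasing sequence $\ell(n)\ge1$ tending to infinity so slowly that $\ell(2n)\le\ell(n)+1$ and (a) still holds for $\rho=\ell\rho_0$. This $\rho$ satisfies (1). The series in (d) then has $c_{-n}=O(n^{-\ell(n)})$, so its anti-analytic part is $C^\infty$. ∎

## References

[BBMST] P. Balister, B. Bollobás, R. Morris, J. Sahasrabudhe, M. Tiba, *Flat Littlewood polynomials exist*, Ann. of Math. 192 (2020), 977–1004.

[BLM] L. Bergqvist, A. Limani, B. Malman, *Uniqueness sets in weighted $\ell^2$-spaces via simultaneous approximation*, arXiv:2609.24307.

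[IM] O. S. Ivashev-Musatov, *On the coefficients of trigonometric null series*, Izv. Akad. Nauk SSSR Ser. Mat. 21 (1957), 559–578.

[KS] J.-P. Kahane, R. Salem, *Ensembles parfaits et séries trigonométriques*, 2nd ed., Hermann, 1994.

[Kö] T. W. Körner, *On the theorem of Ivašev-Musatov. II*, Ann. Inst. Fourier 28 (1978), no. 3, 123–142.

[KO1] G. Kozma, A. Olevskiĭ, *A null series with small anti-analytic part*, C. R. Math. Acad. Sci. Paris 336 (2003), 475–478; arXiv:math/0510403.

[KO2] G. Kozma, A. Olevskiĭ, *Analytic representation of functions and a new quasi-analyticity threshold*, Ann. of Math. 164 (2006), 1033–1064.

[KO3] G. Kozma, A. Olevskiĭ, *Singular distributions, dimension of support, and symmetry of Fourier transform*, Ann. Inst. Fourier 63 (2013); arXiv:1004.3631.

[LP] A. Limani, T. Persson, *Asymmetric uniqueness sets in $\ell^q$*, arXiv:2603.08482.

[LM] S. Lovett, R. Meka, *Constructive discrepancy minimization by walking on the edges*, SIAM J. Comput. 44 (2015), 1573–1582; theorem numbering as in arXiv:1203.5747.

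[S] J. Spencer, *Six standard deviations suffice*, Trans. Amer. Math. Soc. 289 (1985), 679–706.
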